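\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\cA}{\mathcal A}

\title{A Short Proof of Global Well-Posedness\\
for the Magnetohydrodynamic-$\alpha$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Linshiz and Titi on
the three-dimensional MHD-$\alpha$ model with unfiltered magnetic field:
every periodic datum of finite energy generates a unique global weak
solution, which satisfies the energy equality and is regular for positive
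times. One convolution estimate shows that the nonlinearity is bounded on
the energy space with a loss of $7/4$ derivatives. After a cut-off at the
level of the initial energy, the model is therefore a heat equation with
a globally Lipschitz source, and a single contraction solves it on any
time interval. We also recover the theorem on strong solutions and the
convergence to a Leray-Hopf solution of the MHD equations as $\alpha\to0$.
\end{abstract}

\textbf{Keywords:} magnetohydrodynamics; MHD-$\alpha$ model; subgrid scale
models; global well-posedness; contraction principle.

\textbf{Mathematics Subject Classification:} 35Q35, 76D03, 76F65, 76W05.

\section{Introduction}

The velocity $v$ and the magnetic field $B$ of an incompressible
conducting fluid, with viscosity $\nu>0$ and magnetic diffusivity
$\eta>0$, obey the magnetohydrodynamic (MHD) equations
\begin{equation}\label{eq:MHD}
\begin{aligned}
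&\partial_t v+(v\cdot\nabla)v-\nu\Delta v+\nabla\Pi=(B\cdot\nabla)B,\\
&\partial_t B+(v\cdot\nabla)B-(B\cdot\nabla)v-\eta\Delta B=0,\\
&\nabla\cdot v=\nabla\cdot B=0,
\end{aligned}
\end{equation}
where $\Pi$ is the total pressure. Guided by the Navier-Stokes-$\alpha$
(NS-$\alpha$) model of turbulence (see \cite{FHT}), Linshiz and Titi
\cite{LT} regularized \eqref{eq:MHD} by filtering the velocity alone, at a
length scale $\alpha>0$. Their MHD-$\alpha$ model is
\begin{equation}\label{eq:model}
\begin{aligned}
&\partial_t v+(u\cdot\nabla)v+\sum_{j=1}^3v_j\nabla u_j-\nu\Delta v
 +\nabla\Pi=(B\cdot\nabla)B,\\
&\partial_t B+(u\cdot\nabla)B-(B\cdot\nabla)u-\eta\Delta B=0,\\
&v=(1-\alpha^2\Delta)u,\qquad \nabla\cdot u=\nabla\cdot B=0.
\end{aligned}
\end{equation}
Their main theorem \cite[Theorem 3.1]{LT} asserts that, in a periodic box,
data $(u^{in},B^{in})\in H^1\times L^2$ give rise to a unique global weak
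solution, that the energy equality holds, and that $u$ is locally bounded
in $H^3$ for $t>0$.

The proof in \cite{LT} follows the Galerkin method used for NS-$\alpha$ in
\cite{FHT}. It needs an eight-part lemma on trilinear forms, \emph{a
priori} estimates at three levels of regularity, bounds on the time
derivatives, Aubin's compactness lemma, and a passage to the limit in each
nonlinear term. Continuity in time and uniqueness are then treated by
further arguments. Holst, Lunasin and Tsogtgerel \cite{HLT} put the energy
method in an abstract form covering many regularized models. They point
out that their framework has to be modified to give sharp results for
\eqref{eq:model}, because the two fields are regularized differently.
Later work on \eqref{eq:model} includes its stochastic version \cite{DRS}
and the regularity of its attractor \cite{AST}.

Closest to our method are the fixed point arguments, in the tradition of
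Fujita and Kato \cite{FK}, given for NS-$\alpha$ by Marsden and Shkoller
\cite{MS} and by Pennington \cite{P1}. In \cite{P1} a local solution is
constructed from rough data and is continued by means of a smoothing
result and an $H^2$ \emph{a priori} estimate. For generalized MHD-$\alpha$
systems on $\mathbb R^n$, see \cite{P2} for global solutions in $L^2$-based
Sobolev spaces, and \cite{RP} for local solutions obtained by contraction
in time-weighted $L^p$-based spaces, $p\ge n$.

Our aim is to derive the whole theorem from one nonlinear estimate. In the
unknown $z=((1-\alpha^2\Delta)^{1/2}u,B)$, whose squared $L^2$-norm is the
energy, \eqref{eq:model} is a heat equation with a quadratic source
$N(z,z)$ orthogonal to $z$. We show, by the Cauchy-Schwarz inequality for
Fourier coefficients, that
\begin{equation}\label{eq:key}
\norm{N(z,\tilde z)}_{H^{s-7/4}}\le
C_s\bigl(\norm{z}_{H^s}\norm{\tilde z}_{L^2}
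+\norm{z}_{L^2}\norm{\tilde z}_{H^s}\bigr),\qquad s\ge0.
\end{equation}
On a ball of the energy space the source thus behaves like a linear
operator of order $7/4$, whereas the heat equation gains two derivatives.
The spare quarter of a derivative yields a contraction on all of $[0,T]$,
hence existence and uniqueness together. Used repeatedly, it also yields
all the regularity. There is no Galerkin scheme, no compactness, no
continuation of local solutions, and no nonlinear energy estimate other
than the energy equality in the statement.

The auxiliary devices are known. Writing the NS-$\alpha$ nonlinearity as
the divergence of a stress is standard \cite{MS,P1}, and so is estimating
it through the moduli of Fourier coefficients, as is done for the
Navier-Stokes equations in \cite{FT}. Cut-offs depending on a norm of the
solution are used, for example, in \cite{FST,CRK}, and the exponential
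weight in time is due to Bielecki \cite{Bi}. What we add is the estimate
\eqref{eq:key} for the coupled system, and the observation that no other
nonlinear estimate is needed.

Section 2 sets up the equation and proves two lemmas, one bilinear and one
linear. Section 3 contains the proof of the main theorem, followed by the
results on strong solutions. In section 4, which the main theorem does not
use, we let $\alpha\to0$. Section 5 is a brief discussion. No result of
\cite{LT} is assumed.

\section{Functional Setting and Preliminaries}

We work in the periodic box $\Omega=[0,L]^3$ with real, divergence free
vector fields of mean zero, $w=\sum_k\hat w_ke^{ik\cdot x}$. The wave
vectors $k,p,q$ always range over $\frac{2\pi}{L}\mathbb Z^3\setminus\{0\}$.
For $s\in\mathbb R$, let $V^s$ be the space of such fields (distributions,
if $s<0$) for which
\[
\norm{w}_s^2=L^3\sum_k|k|^{2s}|\hat w_k|^2<\infty .
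\]
Let $P_\sigma$ be the Leray projection and $A=-\Delta$ the Stokes operator.
In the usual notation, $H=V^0$, $V=V^1$, $V'=V^{-1}$ and $D(A^{s/2})=V^s$.
The Hilbert norm of $X^s=V^s\times V^s$ is also written $\norm{\cdot}_s$,
and $\pair{\cdot}{\cdot}$ is the $L^2$ pairing between spaces of opposite
indices. For a compact time interval $I$ we put
\[
E^s(I)=C(I;X^s)\cap L^2(I;X^{s+1}).
\]
We set $\mu=\min\{\nu,\eta\}$. Constants $C$ depend only on
$\alpha,\nu,\eta,L$, and constants $C_s$ also on $s$.

\begin{definition}\label{def:weak}
Let $u^{in}\in V$ and $B^{in}\in H$. A \emph{weak solution} of
\eqref{eq:model} on $[0,T]$ is a pair
\begin{align*}
&u\in C([0,T];V)\cap L^2([0,T];D(A)), && u'\in L^2([0,T];H),\\
&B\in C([0,T];H)\cap L^2([0,T];V), && B'\in L^2([0,T];V'),
\end{align*}
with $u(0)=u^{in}$ and $B(0)=B^{in}$, such that, for almost every $t$ and
all $w\in D(A)$, $\xi\in V$,
\begin{equation}\label{eq:weak}
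\pair{v'+\nu Av}{w}+\pair{B'+\eta AB}{\xi}=Q(u,B;w,\xi).
\end{equation}
Here a prime on a function denotes $d/dt$, $v=u+\alpha^2Au$, and
\[
Q(u,B;w,\xi)=\int_\Omega\Bigl(
\bigl[(u\cdot\nabla)w-(w\cdot\nabla)u\bigr]\cdot v
+(B\cdot\nabla)B\cdot w
+\bigl[(B\cdot\nabla)u-(u\cdot\nabla)B\bigr]\cdot\xi\Bigr)dx .
\]
\end{definition}

This is the definition of \cite{LT}, with its two identities added
together and the trilinear forms written out. Each term of $Q$ has two
factors in $H^1\subset L^4$ and one in $L^2$, so $Q$ is continuous in
$u,w\in D(A)$ and $B,\xi\in V$.

We introduce
\[
\Lambda=(1+\alpha^2A)^{1/2},\qquad z=(\Lambda u,B),\qquad
\cA z=(\nu A\Lambda u,\eta AB).
\]
Then $v=\Lambda^2u$ and
$\norm{\Lambda u}_s^2=\norm{u}_s^2+\alpha^2\norm{u}_{s+1}^2$. Since
$|k|\ge2\pi/L$, the symbol of $\Lambda$ lies between $\alpha|k|$ and $C|k|$,
so $\Lambda:V^{s+1}\to V^s$ is an isomorphism.

Write $\nabla\cdot(a\otimes b)=\sum_i\partial_i(a_ib)$. From
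$\nabla\cdot(\nabla u_j\otimes\nabla u_j)
=\Delta u_j\nabla u_j+\frac12\nabla|\nabla u_j|^2$ we get
\begin{equation}\label{eq:div}
\sum_jv_j\nabla u_j=\tfrac12\nabla\bigl(|u|^2+\alpha^2|\nabla u|^2\bigr)
-\alpha^2\sum_j\nabla\cdot(\nabla u_j\otimes\nabla u_j).
\end{equation}
Accordingly, for trigonometric polynomials $z=(\Lambda u,B)$ and
$\tilde z=(\Lambda\tilde u,\tilde B)$ in $X^0$ we define
\begin{align*}
M(z,\tilde z)&=B\otimes\tilde B-u\otimes\Lambda^2\tilde u
 +\alpha^2\sum_j\nabla u_j\otimes\nabla\tilde u_j,\\
N(z,\tilde z)&=\bigl(\Lambda^{-1}P_\sigma\nabla\cdot M(z,\tilde z),\
 \nabla\times(u\times\tilde B)\bigr).
\end{align*}
By \eqref{eq:div}, the identity
$\nabla\times(u\times B)=(B\cdot\nabla)u-(u\cdot\nabla)B$, and an
integration by parts in the term $(u\cdot\nabla)v\cdot w$, we have
\begin{equation}\label{eq:NQ}
\pair{N(z,z)}{(\Lambda w,\xi)}=Q(u,B;w,\xi),\qquad w\in D(A),\ \xi\in V.
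\end{equation}

\begin{lemma}\label{lem:N}
The map $N$ extends to a bounded bilinear map $X^0\times X^0\to X^{-7/4}$,
and for all $s\ge0$ and $z,\tilde z\in X^s$,
\begin{equation}\label{eq:N}
\norm{N(z,\tilde z)}_{s-7/4}\le
C_s\bigl(\norm{z}_s\norm{\tilde z}_0+\norm{z}_0\norm{\tilde z}_s\bigr).
\end{equation}
For every $z\in X^1$ the identity \eqref{eq:NQ} holds, and
$\pair{N(z,z)}{z}=0$.
\end{lemma}

\begin{proof}
It suffices to prove \eqref{eq:N} for trigonometric polynomials; the
extension and the general case follow by truncating Fourier series. Let
$a_p$, $b_q$ and $n_k$ be the moduli of the Fourier coefficients of $z$,
$\tilde z$ and $N(z,\tilde z)$. The symbol of
$\Lambda^{-1}P_\sigma\nabla\cdot{}$ is bounded. Hence the modes $p$ and $q$
contribute to the mode $k=p+q$, through the three terms of $M$ and through
the curl, at most $Ca_pb_q$ times
\[
1,\qquad |q|/|p|,\qquad 1,\qquad |k|/|p|,
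\]
respectively. As $|q|\le|p|+|k|$, we obtain
\begin{equation}\label{eq:symbol}
n_k\le C\sum_{p+q=k}\Bigl(1+\frac{|k|}{|p|}\Bigr)a_pb_q .
\end{equation}
Put $\omega_k=|k|^{-7/4}$. Then $\omega\in\ell^2$, because $7/2>3$. Since
$|k|^{-3/4}|p|^{-1}\le\max\{\omega_k,\omega_p\}$ and
$|k|^s\le2^s(|p|^s+|q|^s)$, it follows that
\[
|k|^{s-7/4}n_k\le
2^sC\sum_{p+q=k}(\omega_k+\omega_p)\bigl(|p|^s+|q|^s\bigr)a_pb_q .
\]
This gives \eqref{eq:N}, because for any sequences $g,h\in\ell^2$ the
Cauchy-Schwarz and triangle inequalities yield
\begin{equation}\label{eq:conv}
\begin{aligned}
\norm{\omega\,(g*h)}_{\ell^2}
&\le\norm{\omega}_{\ell^2}\norm{g*h}_{\ell^\infty}
\le\norm{\omega}_{\ell^2}\norm{g}_{\ell^2}\norm{h}_{\ell^2},\\
\norm{(\omega g)*h}_{\ell^2}
&\le\norm{\omega g}_{\ell^1}\norm{h}_{\ell^2}
\le\norm{\omega}_{\ell^2}\norm{g}_{\ell^2}\norm{h}_{\ell^2}.
\end{aligned}
\end{equation}
Both sides of \eqref{eq:NQ} are now continuous in $z\in X^1$, so that
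identity holds on $X^1$. Choosing $w=u$ and $\xi=B$ in it, we find
\[
\pair{N(z,z)}{z}=\int_\Omega\Bigl(B\cdot\nabla(u\cdot B)
-\tfrac12\,u\cdot\nabla|B|^2\Bigr)dx=0,
\]
first for trigonometric polynomials and then, by continuity, on $X^1$.
\end{proof}

We say that $z$ \emph{solves} $z'+\cA z=f$ if each Fourier coefficient
$\hat z_k(t)$ is absolutely continuous and satisfies the corresponding
linear ordinary differential equation almost everywhere. Since $\cA$ is
diagonal, a source with integrable coefficients and an initial value
determine exactly one family $(\hat z_k)$.

The left side of \eqref{eq:weak} equals $\pair{z'+\cA z}{(\Lambda w,\xi)}$.
By \eqref{eq:NQ}, therefore, \emph{$(u,B)$ is a weak solution if and only
if $z$ belongs to $E^0([0,T])$ and solves}
\begin{equation}\label{eq:z}
z'+\cA z=N(z,z),\qquad z(0)=z^{in}:=(\Lambda u^{in},B^{in})\in X^0 .
\end{equation}
Indeed, the conditions on $u'$ and $B'$ say that $z'\in L^2([0,T];X^{-1})$.
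This is automatic: for $z\in E^0([0,T])$ both $\cA z$ and $N(z,z)$ lie in
that space, the latter by \eqref{eq:N} with $s=1$.

The second lemma is the standard $L^2$ estimate for the heat equation.

\begin{lemma}\label{lem:heat}
Let $s\in\mathbb R$, $I=[t_0,T]$ and $f\in L^2(I;X^{s-1})$. If $z$ solves
$z'+\cA z=f$ with $z(t_0)\in X^s$, then $z\in E^s(I)$. If $z(t_0)=0$, then
for every $\gamma\ge0$ and every $k$,
\begin{equation}\label{eq:resolvent}
(\gamma+\mu|k|^2)\,\norm{e^{-\gamma t}\hat z_k}_{L^2(I)}
\le\norm{e^{-\gamma t}\hat f_k}_{L^2(I)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $y=e^{-\gamma t}\hat z_k$, $g=e^{-\gamma t}\hat f_k$ and
$\lambda=\gamma+\mu|k|^2$. The equation gives
$(|y|^2)'+2\lambda|y|^2\le2|g||y|\le\lambda|y|^2+\lambda^{-1}|g|^2$, whence
\[
|y(t)|^2+\lambda\int_{t_0}^t|y|^2\,d\tau
\le|y(t_0)|^2+\lambda^{-1}\int_I|g|^2\,d\tau,\qquad t\in I.
\]
This contains \eqref{eq:resolvent}. Taking $\gamma=0$, multiplying by
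$|k|^{2s}$ and summing, we see that $\sum_k|k|^{2s}\sup_I|\hat z_k|^2$ and
$\sum_k|k|^{2s+2}\int_I|\hat z_k|^2$ are finite. So the Fourier series of
$z$ converges in $C(I;X^s)$ and in $L^2(I;X^{s+1})$.
\end{proof}

\section{Global existence and uniqueness}

The following is \cite[Theorem 3.1]{LT}, with regularity of every order
for $t>0$.

\begin{theorem}\label{thm:main}
For all $u^{in}\in V$, $B^{in}\in H$ and $T>0$, system \eqref{eq:model} has
exactly one weak solution on $[0,T]$. It satisfies
$u,B\in C((0,T];H^m(\Omega))$ for every $m$, and in particular
$u\in L^\infty_{loc}((0,T];H^3(\Omega))$. For all $0\le t_0\le t\le T$,
\begin{multline}\label{eq:energy}
\norm{u(t)}_0^2+\alpha^2\norm{u(t)}_1^2+\norm{B(t)}_0^2
+2\int_{t_0}^t\Bigl(\nu\bigl(\norm{u}_1^2+\alpha^2\norm{u}_2^2\bigr)
+\eta\norm{B}_1^2\Bigr)d\tau\\
=\norm{u(t_0)}_0^2+\alpha^2\norm{u(t_0)}_1^2+\norm{B(t_0)}_0^2 .
\end{multline}
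\end{theorem}

For the proof we cut off the nonlinearity outside a ball of the energy
space. Given $R>0$, let
\[
\rho(z)=\frac{z}{\max\{1,\norm{z}_0/R\}},\qquad
F(z)=N\bigl(\rho(z),\rho(z)\bigr).
\]
The map $\rho$ is the nearest point projection of the Hilbert space $X^0$
onto its closed ball of radius $R$, so it is $1$-Lipschitz. Also, $\rho(z)$
is $z$ multiplied by a scalar in $(0,1]$. Lemma \ref{lem:N} and bilinearity
therefore give
\begin{subequations}
\begin{align}
\norm{F(z)-F(\tilde z)}_{-7/4}&\le4C_0R\,\norm{z-\tilde z}_0,
 &&z,\tilde z\in X^0,\label{eq:F1}\\
\norm{F(z)}_{r-7/4}&\le2C_rR\,\norm{z}_r,
 &&z\in X^r,\ r\ge0,\label{eq:F2}\\
\pair{F(z)}{z}&=0,&&z\in X^1.\label{eq:F3}
\end{align}
\end{subequations}
These three properties are all that we use about the cut-off equation
\begin{equation}\label{eq:cut}
z'+\cA z=F(z),\qquad z(0)=z^{in}.
\end{equation}

\subsection{Solution of the cut-off equation}\label{sec:fixed}

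We claim that \eqref{eq:cut} has exactly one solution in
$Y=L^2([0,T];X^0)$. Since $7/4<2$, we can fix $\gamma\ge0$ such that
\[
8C_0R\,|k|^{7/4}\le\gamma+\mu|k|^2\qquad\text{for all }k.
\]
We give $Y$ the equivalent norm
$\norm{y}_Y=\norm{e^{-\gamma t}y}_{L^2([0,T];X^0)}$. For $y\in Y$, let
$\Phi y$ be the solution of $z'+\cA z=F(y)$, $z(0)=z^{in}$. By \eqref{eq:F1}
we have $F(y)\in L^2([0,T];X^{-7/4})$, so Lemma \ref{lem:heat} with $s=-3/4$
shows that $\Phi y\in Y$. Applying \eqref{eq:resolvent} to
$\Phi y-\Phi\tilde y$, multiplying by $|k|^{-7/4}$, and summing the squares,
we get
\[
8C_0R\,\norm{\Phi y-\Phi\tilde y}_Y
\le\norm{e^{-\gamma t}(F(y)-F(\tilde y))}_{L^2([0,T];X^{-7/4})}
\le4C_0R\,\norm{y-\tilde y}_Y .
\]
Thus $\Phi$ is a contraction of $Y$, and the claim follows. Let $z$ be its
fixed point.

\subsection{Regularity}

Let $s\ge0$, $0\le t_0<T$ and $I=[t_0,T]$. We show that
\begin{equation}\label{eq:reg}
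z(t_0)\in X^s\quad\Longrightarrow\quad z\in E^s(I).
\end{equation}
Suppose that $z\in L^2(I;X^r)$ for some $r\ge0$, as is the case for $r=0$.
Then $F(z)\in L^2(I;X^{r-7/4})$ by \eqref{eq:F2}, and Lemma \ref{lem:heat}
gives
\[
z\in E^{\min\{s,\,r-3/4\}}(I).
\]
If $r\ge s+3/4$, we are done. Otherwise $z\in L^2(I;X^{r+1/4})$, and we
repeat the step with $r+1/4$ in place of $r$. Finitely many steps prove
\eqref{eq:reg}.

Taking $s=0$ and $t_0=0$, we obtain $z\in E^0([0,T])$. Moreover, if
$z(t)\in X^m$ for almost every $t$, then \eqref{eq:reg} applies with $s=m$
and arbitrarily small $t_0$. Hence $z\in C((0,T];X^m)$, and
$z(t)\in X^{m+1}$ for almost every $t$. By induction, $z\in C((0,T];X^m)$
for every $m$.

\subsection{Energy equality and existence of weak solutions}

Take the real inner product of the $k$-th equation in \eqref{eq:cut} with
$2L^3\hat z_k$, integrate over $[t_0,t]$, and sum over $k$. The sum and the
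integral may be interchanged, because $z\in L^2([0,T];X^1)$ while $\cA z$
and $F(z)$ belong to $L^2([0,T];X^{-1})$. By \eqref{eq:F3} the result is
\begin{equation}\label{eq:energyz}
\norm{z(t)}_0^2+2\int_{t_0}^t\pair{\cA z}{z}\,d\tau=\norm{z(t_0)}_0^2,
\qquad 0\le t_0\le t\le T.
\end{equation}
So far $R$ was arbitrary. If we choose $R>\norm{z^{in}}_0$, then
\eqref{eq:energyz} gives $\norm{z(t)}_0<R$ on $[0,T]$, and so
$F(z)=N(z,z)$. Thus $z\in E^0([0,T])$ solves \eqref{eq:z}. The pair $(u,B)$
defined by $z=(\Lambda u,B)$ is a weak solution with the stated regularity,
and \eqref{eq:energyz} is \eqref{eq:energy}.

\subsection{Uniqueness and continuous dependence}

Let $z$ and $\tilde z$ correspond to two weak solutions with the same data.
Both are bounded in $X^0$ on $[0,T]$. If $R$ exceeds both bounds, they both
solve \eqref{eq:cut} in $Y$, so they coincide by section \ref{sec:fixed}.
This completes the proof of Theorem \ref{thm:main}.\qed

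\begin{remark}
The same argument gives uniqueness among all solutions of \eqref{eq:z} in
$L^\infty([0,T];X^0)$, with no assumption that the dissipation is finite.
\end{remark}

\begin{remark}
The solution is a locally Lipschitz function of the data. Let
$\delta=z-\tilde z$ be the difference of two solutions whose data have norm
less than $R$ in $X^0$. Variation of constants, \eqref{eq:F1} and the bound
$|k|^{7/4}e^{-\mu|k|^2t}\le Ct^{-7/8}$ give
\[
\norm{\delta(t)}_0\le\norm{\delta(0)}_0
+CR\int_0^t(t-\tau)^{-7/8}\norm{\delta(\tau)}_0\,d\tau .
\]
For $\beta>0$, the number $D=\max_{[0,T]}e^{-\beta t}\norm{\delta(t)}_0$
therefore satisfies $D\le\norm{\delta(0)}_0+CR\beta^{-1/8}D$. Choosing
$\beta=(2CR)^8$, we conclude that
$\norm{\delta(t)}_0\le2e^{\beta t}\norm{\delta(0)}_0$.
\end{remark}

\subsection{Strong solutions}

Theorem \ref{thm:main} already contains the assertions of
\cite[Theorem 3.3]{LT} about finite energy data. The remaining ones are as
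follows.

\begin{theorem}\label{thm:strong}
For $u^{in}\in D(A)$ and $B^{in}\in V$, the solution satisfies
\[
u\in C([0,T];D(A))\cap L^2([0,T];D(A^{3/2})),\qquad
B\in C([0,T];V)\cap L^2([0,T];D(A)).
\]
For $u^{in}\in D(A^{3/2})$ and $B^{in}\in V$, it also satisfies
$u\in C([0,T];D(A^{3/2}))\cap L^2([0,T];D(A^2))$.
\end{theorem}

\begin{proof}
The first statement is \eqref{eq:reg} with $s=1$ and $t_0=0$. For the
second, note that if $k=p+q$, then
\[
|k|\Bigl(1+\frac{|k|}{|p|}\Bigr)\le4\,\frac{|p|^2+|q|^2}{|p|}
=4\bigl(|p|^{-2}+|q|^{-2}\bigr)|p||q|^2
\le C(\omega_p+\omega_q)\,|p||q|^2 .
\]
By \eqref{eq:symbol} and \eqref{eq:conv},
$\norm{N(z,z)}_1\le C\norm{z}_1\norm{z}_2$, which is square integrable in
time by the first statement. Now apply Lemma \ref{lem:heat} with $s=2$ to
the first component of \eqref{eq:z}, that is, to $(\Lambda u,0)$.
\end{proof}

\section{Convergence to the MHD equations as $\alpha\to0^+$}

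The stress $M$ also gives a quick route to \cite[Theorem 4.1]{LT}. This
statement is about subsequences, and we use the classical compactness
argument of Hopf \cite{Ho}.

\begin{theorem}
Fix $T>0$, $u^{in}\in V$ and $B^{in}\in H$. Let $(u_\alpha,B_\alpha)$ be the
solution given by Theorem \ref{thm:main}, and let
$v_\alpha=u_\alpha+\alpha^2Au_\alpha$. There are
$v,B\in L^\infty([0,T];H)\cap L^2([0,T];V)$ such that, along a sequence
$\alpha\to0^+$,
\begin{enumerate}
\item $u_\alpha\to v$ and $B_\alpha\to B$ weakly in $L^2([0,T];V)$, and
weakly in $H$ uniformly on $[0,T]$;
\item $u_\alpha\to v$, $v_\alpha\to v$ and $B_\alpha\to B$ strongly in
$L^2([0,T];H)$.
\end{enumerate}
The pair $(v,B)$ is a Leray-Hopf solution of \eqref{eq:MHD} with data
$(u^{in},B^{in})$: it satisfies the equations when tested with elements of
$V$, and for almost every $t_0$ and all $t\in[t_0,T]$,
\[
\norm{v(t)}_0^2+\norm{B(t)}_0^2
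+2\int_{t_0}^t\bigl(\nu\norm{v}_1^2+\eta\norm{B}_1^2\bigr)d\tau
\le\norm{v(t_0)}_0^2+\norm{B(t_0)}_0^2 .
\]
\end{theorem}

\begin{proof}
Let $\alpha\le L$. By \eqref{eq:energy}, the fields $u_\alpha$,
$\alpha\nabla u_\alpha$ and $B_\alpha$ are bounded in
$L^\infty_tL^2_x\cap L^2_tH^1_x$, uniformly in $\alpha$. Consequently
$\alpha\nabla u_\alpha$ and $v_\alpha-u_\alpha=\alpha^2Au_\alpha$ are
$O(\alpha)$ in $L^2_{t,x}$. Writing $M_\alpha$ for the stress $M(z,z)$ of
the solution, \eqref{eq:z} reads
\[
v_\alpha'+\nu Av_\alpha=P_\sigma\nabla\cdot M_\alpha,\qquad
B_\alpha'+\eta AB_\alpha=\nabla\times(u_\alpha\times B_\alpha),
\]
with $M_\alpha$ and $u_\alpha\times B_\alpha$ bounded in $L^2_tL^1_x$. So
each Fourier coefficient of $v_\alpha$ and $B_\alpha$, and hence of
$u_\alpha$, is bounded in $H^1(0,T)$. By the Arzel\`a-Ascoli theorem and a
diagonal argument, each coefficient of $(u_\alpha,B_\alpha)$ converges
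uniformly along one sequence $\alpha\to0^+$. The limits define $(v,B)$, and
the uniform bounds give the first assertion. The modes with $|k|>K$ have
norm $O(1/K)$ in $L^2_{t,x}$, uniformly in $\alpha$, which gives the second.

It follows that $M_\alpha\to B\otimes B-v\otimes v$ and
$u_\alpha\times B_\alpha\to v\times B$ in $L^1_{t,x}$. Thus \eqref{eq:MHD}
holds when tested with trigonometric polynomials in $V$. It then holds for
all test functions in $V$, since its dissipative and quadratic terms lie in
$L^1([0,T];V')$. Finally, along a further subsequence,
$(u_\alpha,\alpha\nabla u_\alpha,B_\alpha)(t_0)\to(v,0,B)(t_0)$ in
$L^2(\Omega)$ for almost every $t_0$. For these $t_0$, the energy inequality
follows from \eqref{eq:energy} and the weak lower semicontinuity of norms.
\end{proof}

\section{Discussion}

The proof of Theorem \ref{thm:main} uses two facts about the nonlinearity
of \eqref{eq:model}: the bound \eqref{eq:symbol} on its symbol and the
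cancellation $\pair{N(z,z)}{z}=0$. The exponent $7/4$ could be replaced by
any $\theta$ with $3/2<\theta<2$. The lower bound makes $|k|^{-\theta}$
square summable in three dimensions, and the upper bound lets the
dissipation dominate. The contraction principle and scalar ordinary
differential equations do the rest. A Sobolev embedding enters this proof
only once, to see that the form $Q$ in Definition \ref{def:weak} is well
defined and continuous.

The constants in \eqref{eq:N} degenerate as $\alpha\to0$. The short time
convergence to the strong solution of \eqref{eq:MHD}, proved in
\cite[Theorem 4.2]{LT}, rests on a separate estimate that is uniform in
$\alpha$, and we have not revisited it.

\end{document}
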